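\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\FMod}{\mathbf{FMod}}
\newcommand{\MCM}{\mathbf{MCM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
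\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\HH}{H}

\title[ACM schemes of wild Cohen-Macaulay type]{A short proof of the classification of ACM schemes of wild Cohen-Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faenzi and Pons-Llopis proved that, outside a short list, reduced arithmetically Cohen-Macaulay schemes of positive dimension have wild Cohen-Macaulay type. We give a short proof, based on syzygies of modules supported at one point and on a criterion about extensions. It applies to non-reduced schemes as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite connected quivers without oriented cycles come in three kinds. The Dynkin ones have finitely many indecomposable representations, by Gabriel's theorem. The extended Dynkin ones are tame. All the others are wild: a classification of their representations would include one for every finitely generated algebra.

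The same division can be sought for the graded maximal Cohen-Macaulay (MCM) modules over the coordinate ring $R$ of a closed subscheme $X\subset\PP^n$. We suppose that $R$ is itself Cohen-Macaulay, in which case $X$ is called arithmetically Cohen-Macaulay (ACM). Eisenbud and Herzog \cite{EHe} determined when there are finitely many indecomposable MCM modules up to shift. Countably many occur on quadrics of corank one \cite{BGS,Kn} and on chains of rational curves \cite{DG}. Elliptic curves \cite{At}, cycles of rational curves \cite{DG} and smooth quartic surface scrolls \cite{FM} are tame. Faenzi and Pons-Llopis \cite{FPL} showed that every other reduced ACM scheme of positive dimension is wild. Our purpose is to give a simpler proof of their theorem, in the following slightly more general form.

\begin{thm*}
A non-degenerate closed ACM subscheme $X\subset\PP^n$ of dimension $m\ge1$ is either CM-wild or belongs to the following list:
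\begin{enumerate}[label=\rm(\roman*)]
\item linear spaces;
\item quadric hypersurfaces of corank at most one;
\item chains of rational curves;
\item smooth elliptic curves and cycles of rational curves;
\item smooth rational normal surface scrolls of degree $3$ or $4$;
\item the Veronese surface in $\PP^5$.
\end{enumerate}
\end{thm*}

A \emph{chain}, respectively a \emph{cycle}, of rational curves is a nodal curve with rational components whose dual graph is a path, respectively a cycle. We allow $\PP^1$ as a chain and an irreducible curve with one node as a cycle. Chains are called trees in \cite{FPL}. A quadric has \emph{corank at most one} if it has at most one singular point.

The base field $\bk$ is algebraically closed, of any characteristic. As in \cite{FPL}, the theorem and the earlier work on the listed varieties together give the finite-tame-wild trichotomy in characteristic different from $2$.

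Several cases preceded \cite{FPL}, among them curves \cite{DG}, hypersurfaces of degree at least four \cite{CL,DT} and, in the sense of large families of bundles, smooth scrolls \cite{MR}. For varieties not of minimal degree, the proof in \cite{FPL} takes syzygies of extensions of Ulrich sheaves on a curve or surface section of $X$. To construct these sheaves it uses the classification of surfaces of almost minimal degree, normal or not, their divisor class groups, and a stability analysis of bundles of rank two. Reducible schemes need further classification results, and the cone over the twisted cubic needs a long argument of its own. The refinement in \cite{FMS} builds on that proof.

\medskip

Our proof rests on two criteria. The main simplification comes from Theorem \ref{points}: if a point $p\in X$ satisfies one vanishing condition, then taking $m$-th syzygies embeds the modules over any Artinian quotient of $\cO_{X,p}$ into the MCM modules over $R$. For $m\ge2$ some such quotient is wild, so no bundles have to be constructed. The condition holds when $p$ belongs to a reduced zero-dimensional linear section of $X$ and lies in the span of the remaining points. Such a point exists as soon as $\deg X>n-m+1$ (\S\ref{higher}).

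The other criterion, Theorem \ref{ext}, concerns extensions of several indecomposable modules by a fixed one. Since it asks for neither simplicity nor stability, it applies to modules about which very little is known. It disposes at once of all schemes with infinitely many singular points (\S\ref{singular}). It also treats varieties of minimal degree, the cubic cone included (\S\ref{minimal}). The two criteria together settle the case of curves (\S\ref{curves}), so we do not rely on \cite{DG}. Apart from standard commutative algebra and geometry, we use only the del Pezzo-Bertini theorem and the wildness of the finite-dimensional algebras listed in \S\ref{algebras}.

Both criteria have precedents. Theorem \ref{ext} is a variant of \cite[Theorem A]{FPL}, obtained by the usual device of working modulo the radical. The comparison of degrees in Theorem \ref{points} is the one behind \cite[Theorem B]{FPL}, where it is applied to linear sections of positive dimension. Our contribution there is to descend to a single point and find the wildness in its local ring. Syzygies of modules of finite length were used in \cite{EHe,DT}, and we take from \cite{DT} the use of a resolution with coefficients in an algebra. For hypersurfaces, Crabbe and Leuschke \cite{CL} obtained wildness by substituting commuting matrices for the coordinates of a point. Other debts are indicated where they occur. The additional results of \cite{FPL} on Ulrich wildness are not part of the theorem and are not reproved here.

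\section{CM-wild varieties}

\subsection{ACM schemes and modules}

Throughout, $X\subset\PP^n$ is a non-degenerate closed ACM subscheme of dimension $m\ge1$ and degree $d$. It is connected and equidimensional, and its coordinate ring $R$ has depth $m+1$. Modules over $R$ are graded and finitely generated, and morphisms have degree $0$. The spaces of morphisms are finite-dimensional. Hence the Krull-Schmidt theorem holds, and $M\neq0$ is indecomposable if and only if $\varphi$ or $1-\varphi$ is invertible for each $\varphi\in\End_R(M)_0$. In that case $\End_R(M)_0$ is local with residue field $\bk$.

We write $\MCM_R$ for the category of MCM modules, $\Omega^iM$ for the $i$-th syzygy in the minimal $R$-free resolution of $M$, and $b_i(M)=\dim\Tor_i^R(M,\bk)$. For a sheaf $\cE$ on $X$ we put $\Gamma_*(\cE)=\bigoplus_t\HH^0(\cE(t))$.

\subsection{CM-wildness}

For a $\bk$-algebra $\Sigma$, let $\FMod_\Sigma$ be the category of finite-dimensional left $\Sigma$-modules. A \emph{representation embedding} is an exact $\bk$-linear functor which preserves indecomposability and keeps non-isomorphic objects non-isomorphic. We use the algebraic notion of wildness, see \cite[\S1]{DT} and \cite[\S2.2]{FPL}.

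\begin{dfn}
The scheme $X$ is \emph{CM-wild} if for each finitely generated $\bk$-algebra $\Sigma$ there is a finitely generated graded $(R,\Sigma)$-bimodule $\bM$, flat over $\Sigma$, such that $\bM\otimes_\Sigma-$ is a representation embedding $\FMod_\Sigma\to\MCM_R$.
\end{dfn}

A finite-dimensional algebra $\Lambda$ is \emph{wild} if there is a representation embedding $\FMod_{\bk\langle u,v\rangle}\to\FMod_\Lambda$ given by a bimodule which is free of finite rank on the right. Every finitely generated $\Sigma$ admits an embedding $\FMod_\Sigma\to\FMod_{\bk\langle u,v\rangle}$ of the same kind, see \cite[Chapter XIX]{SS}.

\begin{rmk}
To prove that $X$ is CM-wild, it suffices to give a representation embedding $\Phi:\FMod_\Lambda\to\MCM_R$ with $\Lambda$ wild. Indeed, exactness gives $\Phi\simeq\Phi(\Lambda)\otimes_\Lambda-$ with $\Phi(\Lambda)$ flat over $\Lambda$, and one composes the three functors.

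The resulting modules are distinct even up to shift. As $N$ varies in the affine space of $\bk\langle u,v\rangle$-modules of a given dimension, the composition multiplicities of the associated $\Lambda$-module are constant, since they are ranks of idempotent matrices. So the Hilbert function of the associated $R$-module is $\dim N$ times a fixed function, and all non-zero modules in the image begin in the same degree. It follows that forgetting the grading loses nothing either, see \cite[Chapter 15]{Yo}.
\end{rmk}

\subsection{Some wild algebras}\label{algebras}

We need two classical facts.

\begin{enumerate}[label=\rm(W\arabic*)]
\item\label{star} Let $Q$ be the quiver with vertices $0,\dots,r$ and $w_j$ arrows from $j$ to $0$, for $1\le j\le r$. If $\sum w_j^2\ge5$, then the path algebra of $Q$ is wild. Indeed, the connected component of $0$ is then neither Dynkin nor extended Dynkin, see \cite[Chapters XVIII and XIX]{SS}.
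\item\label{local} The algebras $\bk[u,v,z]/(u,v,z)^2$ and $\bk[u,v]/(u^2,uv^2,v^3)$ are wild, see \cite{Dr}. The proof for the second one is reproduced in \cite[\S1]{CL}.
\end{enumerate}

\begin{lem}\label{quotient}
Let $p\in X$ be a closed point. Then $\cO_{X,p}$ has a wild Artinian quotient, unless $m=1$ and $p$ is a smooth point or a node.
\end{lem}

\begin{proof}
In embedding dimension one, $p$ is a smooth point of a curve. In embedding dimension at least three, the first algebra of \ref{local} is a quotient. In embedding dimension two, the completion of the Cohen-Macaulay ring $\cO_{X,p}$ is $\bk[[u,v]]/(f)$, where $f\in(u,v)^2$ may be zero. If $p$ is not a node, we may take the quadratic part of $f$ to be a multiple of $u^2$. Then $f\in(u^2,uv^2,v^3)$, so the second algebra of \ref{local} is a quotient.
\end{proof}

\section{CM-wildness from extensions}

Let $A,B_1,\dots,B_r$ be indecomposable MCM modules, with the $B_j$ pairwise non-isomorphic. Define $W_j$ as the quotient of $\Ext^1_R(B_j,A)_0$ by the sum of the images of all the maps
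\[
\alpha_*:\Ext^1_R(B_j,A)_0\to\Ext^1_R(B_j,A)_0,\qquad
\beta^*:\Ext^1_R(B_i,A)_0\to\Ext^1_R(B_j,A)_0,
\]
where $1\le i\le r$, and $\alpha:A\to A$ and $\beta:B_j\to B_i$ are not isomorphisms. Put $w_j=\dim W_j$.

\begin{THM}\label{ext}
If $\Hom_R(A,B_j)_0=0$ for all $j$ and $\sum_j w_j^2\ge5$, then $X$ is CM-wild.
\end{THM}

\begin{proof}
Let $Q$ be the quiver of \ref{star}. Label the arrows $\gamma$ starting at $j$ by classes $\xi_\gamma\in\Ext^1_R(B_j,A)_0$ which give a basis of $W_j$. A representation $V$ of $Q$ consists of spaces $V_0,\dots,V_r$ and maps $V_\gamma:V_j\to V_0$. The class $\xi_V=\sum_\gamma\xi_\gamma\otimes V_\gamma$ defines an extension
\[
0\to A\otimes V_0\to\Phi(V)\to\bigoplus_{j=1}^r B_j\otimes V_j\to0.
\]
To make $\Phi$ a functor, write $B_j=F_j/K_j$ with $F_j$ free and represent each $\xi_\gamma$ by a morphism $K_j\to A$. Then take for $\Phi(V)$ the push-out of $\bigoplus K_j\otimes V_j\subset\bigoplus F_j\otimes V_j$ along $\sum\xi_\gamma\otimes V_\gamma$. The displayed sequence is natural in $V$, so $\Phi$ is exact and has values in $\MCM_R$.

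Consider a morphism $\varphi:\Phi(V)\to\Phi(V')$. Since $\Hom_R(A,B_j)_0=0$, it induces morphisms $\alpha$ between the left terms and $\beta$ between the right terms, and $\alpha_*\xi_V=\beta^*\xi_{V'}$. Modulo the radical, that is, modulo matrices whose entries are non-isomorphisms, we have
\[
\alpha\equiv1_A\otimes f_0,\qquad\beta\equiv\bigoplus_j1_{B_j}\otimes f_j
\]
for unique linear maps $f_j:V_j\to V'_j$. Projecting the equality $\alpha_*\xi_V=\beta^*\xi_{V'}$ to $W_j\otimes\Hom_\bk(V_j,V_0')$ gives $f_0V_\gamma=V'_\gamma f_j$ for every arrow $\gamma$ starting at $j$. Thus $\bar\varphi=(f_0,\dots,f_r)$ is a morphism $V\to V'$.

The assignment $\varphi\mapsto\bar\varphi$ respects sums, compositions and identities. So $\Phi(V)\simeq\Phi(V')$ implies $V\simeq V'$. Moreover, if $\bar\varphi$ is invertible, then so are $\alpha$ and $\beta$, and hence $\varphi$. If $V$ is indecomposable and $\varphi$ is an endomorphism of $\Phi(V)$, then $\bar\varphi$ or $1-\bar\varphi$ is invertible. So is $\varphi$ or $1-\varphi$, and $\Phi(V)$ is indecomposable.
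\end{proof}

\section{CM-wildness from syzygies of points}

Let $p\in X$ be a closed point and let $I_p\subset R$ be its homogeneous ideal.

\begin{THM}\label{points}
Assume that
\begin{equation}\label{vanishing}
\Ext^m_R(R/I_p,R)_{1-m}=0.
\end{equation}
Then for every non-zero Artinian quotient $\Lambda$ of $\cO_{X,p}$ there is a representation embedding $\FMod_\Lambda\to\MCM_R$. In particular $X$ is CM-wild, except possibly when $m=1$ and $p$ is a smooth point or a node.
\end{THM}

\begin{proof}
The last assertion follows from the first and Lemma \ref{quotient}. Choose a linear form $x$ which does not vanish at $p$. For $N$ in $\FMod_\Lambda$, make $N[x]=N\otimes_\bk\bk[x]$ a graded $R$-module by letting $h\in R_t$ act as $(h/x^t)\otimes x^t$. This module is generated in degree $0$, and it has a filtration whose quotients are copies of $\bk[x]=R/I_p$. So it has dimension and depth one if $N\ne0$. The functor $N\mapsto N[x]$ is fully faithful: a morphism $N[x]\to N'[x]$ amounts to a linear map $N\to N'$ commuting with the elements $h/x$ for $h\in R_1$, and these generate $\Lambda$.

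Put $\Phi(N)=\Omega^m(N[x])$. It is MCM by the depth lemma. It is non-zero for $N\ne0$, since by the Auslander-Buchsbaum formula $N[x]$ cannot have projective dimension less than $m$.

\begin{step}
The modules $\Phi(N)$ are the values of an exact functor.
\end{step}

Let $\bF_\bullet$ be the minimal graded free resolution of $\Lambda[x]$ over the graded local ring $R\otimes_\bk\Lambda$, and let $\bM$ be its $m$-th syzygy. Since $\Lambda[x]$ and the $\bF_i$ are free over $\Lambda$, the resolution splits over $\Lambda$. Hence $\bM\otimes_\Lambda-$ is exact, and $\bF_\bullet\otimes_\Lambda N$ is an $R$-free resolution of $N[x]$ with $m$-th syzygy $\bM\otimes_\Lambda N$. We only have to show that this resolution is minimal.

It is so for $N=\bk$, and therefore $\bF_i\otimes_\Lambda N$ has rank $b_i(\bk[x])\dim N$. On the other hand $x$ annihilates $\Tor^R_i(-,\bk)$, so the exact sequence
\[
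0\to N[x](-1)\xrightarrow{\ x\ }N[x]\to\bk^{\dim N}\to0
\]
gives $b_i(N[x])+b_{i-1}(N[x])=b_i(\bk)\dim N$. By induction on $i$ we get $b_i(N[x])=b_i(\bk[x])\dim N$, which proves minimality.

\begin{step}
Every morphism $\varphi:\Phi(N)\to\Phi(N')$ is induced by a morphism $f:N\to N'$.
\end{step}

Let $F_\bullet$ and $F'_\bullet$ be the minimal resolutions of $L=N[x]$ and $L'=N'[x]$. We claim that
\begin{equation}\label{obstruction}
\Ext^1_R(\Omega^{i-1}L,F'_{i-1})_0=\Ext^i_R(L,F'_{i-1})_0=0\qquad\text{for }1\le i\le m.
\end{equation}
For $i<m$ this holds because $R$ is Cohen-Macaulay and $L$ has codimension $m$. For $i=m$, note that $\Ext^m_R(\bk,R)=0$, so multiplication by $x$ is injective on $\Ext^m_R(\bk[x],R)$. By \eqref{vanishing}, this module is therefore zero in all degrees $\le1-m$. The filtration of $L$ shows that the same is true of $\Ext^m_R(L,R)$. By minimality $F'_{m-1}$ is a sum of modules $R(-j)$ with $j\ge m-1$, and the claim follows.

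By \eqref{obstruction}, any morphism $\Omega^iL\to\Omega^iL'\subset F'_{i-1}$ extends to $F_{i-1}\to F'_{i-1}$, and so induces a morphism $\Omega^{i-1}L\to\Omega^{i-1}L'$. Starting from $\varphi$ and descending to $i=1$, we obtain a map of complexes lifting a morphism $L\to L'$, which comes from some $f:N\to N'$.

In this situation we say that $\varphi$ \emph{lies over} $f$. This relation is compatible with linear combinations, compositions and identities. Since the resolutions are minimal, a morphism lying over an isomorphism is an isomorphism.

\begin{step}
The functor $\Phi$ is a representation embedding.
\end{step}

Let $N$ be indecomposable, and let an endomorphism $\varphi$ of $\Phi(N)$ lie over $f$. One of $f$ and $1-f$ is invertible, hence so is one of $\varphi$ and $1-\varphi$. Thus $\Phi(N)$ is indecomposable.

Now let $N'$ be indecomposable too, and let mutually inverse isomorphisms between $\Phi(N)$ and $\Phi(N')$ lie over $f:N\to N'$ and $g:N'\to N$. The zero endomorphism of $\Phi(N)\neq0$ lies over $1-gf$, so $1-gf$ is not invertible. Then $gf$ is invertible, so $N$ is a direct summand of $N'$, and $N\simeq N'$. The case of arbitrary $N$ and $N'$ follows by the Krull-Schmidt theorem.
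\end{proof}

\section{Wildness of schemes with non-isolated singularities}\label{singular}

The next result replaces the study of non-integral schemes in \cite[\S6]{FPL}; see \cite{BaH} for large families of sheaves on such schemes. It also covers cones with a vertex of positive dimension. The growth of extension groups is exploited in \cite{FPL} for particular sheaves. Detecting a singular prime by extensions between syzygies is familiar from the theory of countable CM-type, see \cite{HL}.

\begin{thm}\label{thm-singular}
If $\dim\Sing(X)\ge1$, then $X$ is CM-wild.
\end{thm}

\begin{proof}
Let $\fp\subset R$ be the ideal of an integral curve in $\Sing(X)$. The ring $R_\fp$ is not regular, so its residue field has infinite projective dimension. Hence the MCM module $M=\Omega^{m+1}(R/\fp)$ is not free at $\fp$, and $\Ext^1_R(M,\Omega^1M)_\fp\ne0$. Choose indecomposable summands $B$ of $M$ and $A$ of $\Omega^1M$ such that $E=\Ext^1_R(B,A)$ is non-zero at $\fp$. Then $E$ has Krull dimension at least two, so $\dim E_t\to\infty$.

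We apply Theorem \ref{ext} to $A(t)$ and $B_1=B$, with $t\gg0$. First, $\Hom_R(A(t),B)_0=\Hom_R(A,B)_{-t}=0$. Next, $w_1$ is the minimal number of generators of $E_t$ over the finite-dimensional local algebra
\[
\Delta=\End_R(A)_0\otimes_\bk\End_R(B)_0^{\mathrm{op}}.
\]
This algebra does not depend on $t$, so $w_1\ge\dim E_t/\dim\Delta\ge3$ for $t\gg0$.
\end{proof}

\emph{From now on we assume that $\Sing(X)$ is finite.} Since $R$ is Cohen-Macaulay, it is then reduced. If $m\ge2$, it is a normal domain by Serre's criterion.

\section{Varieties of minimal degree}\label{minimal}

\begin{thm}\label{thm-minimal}
If $m\ge2$ and $d=n-m+1$, then $X$ is CM-wild or is one of the varieties {\rm(i), (ii), (v), (vi)}.
\end{thm}

The theorem of del Pezzo and Bertini \cite[Theorem 1]{EHa} says that a non-degenerate integral variety of degree $n-m+1$ is a linear space, a quadric, a rational normal scroll (possibly singular), the Veronese surface, or a cone over the latter. As $\Sing(X)$ is finite, the case $d\le2$ gives (i) and (ii), and in the other cases the vertex of a cone is a single point. It remains to consider scrolls of degree $d\ge3$ and one cone over the Veronese surface.

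\subsection{Modules of rank one on scrolls}

Let $\cE=\bigoplus_{i=1}^m\cO_{\PP^1}(a_i)$, with $0\le a_1\le\dots\le a_m$ and $\sum a_i=d\ge3$. Let $X$ be the image of the birational morphism $\rho$ defined on $\PP(\cE)$ by the tautological class $H$, and let $F$ be the class of a fibre. Put
\[
M_i=\bigoplus_{t\ge0}\HH^0\bigl(\PP^1,(S^t\cE)(i)\bigr)=\Gamma_*\bigl(\rho_*\cO(iF)\bigr).
\]
Then $M_0=R$. Each $M_i$ is torsion-free of rank one, so $\End_R(M_i)=R$ by normality.

\begin{lem}\label{scroll}
The module $M_i$ is MCM for $-1\le i\le d-1$. For $i\ge1$, $t\ge0$ and $j=0,1$ we have
\[
\Ext^j_R(M_i,M_{-1})_t\simeq\HH^j\bigl(\PP^1,(S^t\cE)(-i-1)\bigr).
\]
\end{lem}

\begin{proof}
For $i\ge-1$, projecting to $\PP^1$ shows that $\HH^j(\cO(tH+iF))=0$ when $j>0$ and $t>-m$. In particular the higher direct images of $\cO(iF)$ under $\rho$ vanish. The canonical class of $\PP(\cE)$ is $-mH+(d-2)F$. So for $i\le d-1$, Serre duality gives $\HH^j(\cO(tH+iF))=0$ when $j<m$ and $t\le-m$. Thus for $-1\le i\le d-1$ no twist of $\rho_*\cO(iF)$ has intermediate cohomology, and $M_i$ is MCM.

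On $\PP^1$ there are exact sequences, dual to each other up to a twist:
\begin{gather*}
0\to\cO(-1)^i\xrightarrow{\ \lambda\ }\cO^{i+1}\to\cO(i)\to0,\\
0\to\cO(-i-1)\to\cO(-1)^{i+1}\xrightarrow{\ \lambda^\top}\cO^i\to0.
\end{gather*}
Since $\HH^1((S^t\cE)(-1))=0$, the first one yields $0\to M_{-1}^i\to R^{i+1}\to M_i\to0$. Hence $\Hom_R(M_i,M_{-1})$ and $\Ext^1_R(M_i,M_{-1})$ are the kernel and cokernel of the map $M_{-1}^{i+1}\to\End_R(M_{-1})^i=R^i$ given by $\lambda^\top$. Tensoring the second sequence with $S^t\cE$ and taking cohomology gives the formula.
\end{proof}

\subsection{Scrolls with $a_m<d$}

Take $A=M_{-1}(1)$ and $B_1=M_{d-1}$, the pair used for smooth scrolls in \cite{MR,FM}. By Lemma \ref{scroll} we have $\Hom_R(B_1,A)_0=\HH^0(\cE(-d))=0$, so $A\not\simeq B_1$. The bundle $S^t\cE$ has rank $\binom{t+m-1}{m-1}$ and slope $td/m$. It follows that both $A$ and $B_1$ have dimension $d\binom{t+m}{m}$ in degree $t\ge0$ and vanish in negative degrees. A non-zero morphism $A\to B_1$ would be injective, hence bijective, so there is none. Finally
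\[
w_1=h^1(\cE(-d))=\sum_i(d-a_i-1)=(m-1)d-m.
\]
This is at least $3$, and Theorem \ref{ext} applies, unless $m=2$ and $d\le4$. In that case $a_1=d-a_2>0$, so $X$ is smooth and appears in (v).

\subsection{Cones over rational normal curves}

Suppose now that $a_m=d$. Then $X$ is a cone with vertex $\PP^{m-2}$, so $m=2$ and $\cE=\cO\oplus\cO(d)$. Let $P=\bk[u,v,z]$, with variables of degrees $1,1,d$. Then $M_i=\bigoplus_tP_{dt+i}$ for $-1\le i\le d-1$, and in particular $M_{d-1}=M_{-1}(1)$. In this range
\[
\Hom_R(M_i,M_j)_0=P_{j-i}.
\]
Indeed, a morphism is multiplication by a homogeneous rational function, which is a polynomial because $M_i$ contains powers of both $u$ and $v$.

Take $A=M_{d-1}$, $B_1=M_{-1}$ and $B_2=M_1$. Since $d\ge3$, there are no non-zero morphisms $A\to B_j$ or $B_2\to B_1$. Also $P_2=P_1\cdot P_1$, so each morphism $B_1\to B_2$ is a sum of morphisms factoring through $M_0=R$, and induces zero on $\Ext^1_R(-,A)$. Therefore $W_j=\Ext^1_R(B_j,A)_0$, and Lemma \ref{scroll} gives
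\[
w_1=\dim\Ext^1_R(M_{d-1},M_{-1})_2=d-1,\qquad w_2=\dim\Ext^1_R(M_1,M_{-1})_1=1.
\]
As $(d-1)^2+1\ge5$, Theorem \ref{ext} shows that $X$ is CM-wild.

\subsection{The cone over the Veronese surface}

Here we use the same module as \cite[\S7.3]{FPL}. Write $R=R'[z]$, where $R'$ is the coordinate ring of the Veronese surface, and let $\cT$ be the tangent bundle of $\PP^2$. The group $\HH^1(\PP^2,\cT(j))$ is $\bk$ for $j=-3$ and zero otherwise. So $N=\bigoplus_t\HH^0(\PP^2,\cT(2t))$ is MCM over $R'$, and
\[
\Ext^j_{R'}(N,N)_t=\Ext^j_{\PP^2}(\cT,\cT(2t))\qquad\text{for }j=0,1.
\]
As $\cT$ is simple, $\End_{R'}(N)_t$ is $\bk$ for $t=0$ and zero for $t<0$. As $\cT(-2)$ has no cohomology, the twisted Euler sequence
\[
0\to\cT^\vee\otimes\cT(-2)\to\cT(-3)^3\to\cT(-2)\to0
\]
gives $\dim\Ext^1_{R'}(N,N)_{-1}=3$.

Put $B_1=N\otimes_{R'}R$ and $A=B_1(1)$. These are MCM over $R$, and $\Ext^j_R(B_1,B_1)=\Ext^j_{R'}(N,N)\otimes_\bk\bk[z]$ by flat base change. Hence $\End_R(B_1)_0=\bk$, $\Hom_R(A,B_1)_0=0$ and $w_1\ge3$. Theorem \ref{ext} applies, and Theorem \ref{thm-minimal} is proved. \qed

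\section{Varieties of higher degree}\label{higher}

\begin{thm}\label{thm-higher}
If $m\ge2$ and $d\ne n-m+1$, then $X$ is CM-wild.
\end{thm}

\begin{proof}
By Bertini's theorem, $m$ general linear forms cut $X$ in a reduced set $Y$ of $d$ points. They form a regular sequence in $R$. The quotient $T$ has depth one, so it is the coordinate ring of $Y$. Evaluation at representatives of the points embeds $T_1$ in $\bk^d$. Since $\dim T_1=n-m+1\ne d$, the image misses some vector of the standard basis. Let $p\in Y$ be the corresponding point. Then no non-zero element of $T_1$ vanishes on $Y\setminus\{p\}$, so none is annihilated by $I_p$. The graded form of Rees' lemma \cite[Lemma 1.2.4]{BrH} now gives
\[
\Ext^m_R(R/I_p,R)_{1-m}\simeq\Hom_R(R/I_p,T)_1=0,
\]
and we conclude by Theorem \ref{points}.
\end{proof}

\section{Curves}\label{curves}

We are left with a reduced connected curve $X$, for which the result goes back to Drozd and Greuel \cite{DG}.

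\begin{thm}\label{thm-curves}
If $m=1$, then $X$ is CM-wild or is one of the curves {\rm(iii), (iv)}.
\end{thm}

The functor $\Gamma_*$ is fully faithful on sheaves of pure dimension one and takes them to MCM modules. A \emph{subcurve} is a reduced union $Y$ of components of $X$. We put $g(Y)=h^1(\cO_Y)$, so that $g(Y)\le g(X)$.

If $Y$ is connected, the line bundles of degree zero on each of its components form a smooth connected algebraic group $\Pic^0(Y)$ of dimension $g(Y)$, see \cite[\S\S8.4, 9.2]{BLR}. A section of such a bundle which vanishes at a point vanishes on the components through that point, hence everywhere. So there are no non-zero morphisms between distinct elements of $\Pic^0(Y)$.

\begin{lem}\label{tail}
Let $Y$ be a connected subcurve, $Z$ a component of $X$ not contained in $Y$, and $p\in Y\cap Z$. Suppose that $Y$ carries line bundles $\cL_1,\dots,\cL_5$ such that all morphisms $\cL_j\to\cL_i$ with $i\ne j$ vanish at $p$. Then $X$ is CM-wild.
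\end{lem}

\begin{proof}
Take $B_j=\Gamma_*(\cL_j)$ and $A=\Gamma_*(\cO_Z(t))$ with $t\gg0$. These modules have only scalar endomorphisms, the $B_j$ are pairwise non-isomorphic, and $\Hom_R(A,B_j)=0$.

Since $t\gg0$, the space $\Ext^1_R(B_j,A)_0$ maps onto the fibre at $p$ of the sheaf $\mathcal{E}xt^1_X(\cL_j,\cO_Z(t))$. The stalk of this sheaf at $p$ is $\Ext^1_{\cO_{X,p}}(\cO_{Y,p},\cO_{Z,p})$. It is non-zero because the ideal of $Y$ has grade one on the one-dimensional domain $\cO_{Z,p}$, see \cite[Theorem 1.2.5]{BrH}. For $i\ne j$, a morphism $\beta:\cL_j\to\cL_i$ is locally multiplication by a function vanishing at $p$, so the image of $\beta^*$ maps to zero in the fibre. Hence $w_j\ge1$ for $j=1,\dots,5$, and Theorem \ref{ext} applies.
\end{proof}

\subsection{Genus zero}

If $g(X)=0$, every subcurve has genus zero, so every component is a $\PP^1$. If a connected subcurve $Y$ meets a further component $Z$, then $Y\cap Z$ is one reduced point, as we see by taking Euler characteristics in
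\[
0\to\cO_{Y\cup Z}\to\cO_Y\oplus\cO_Z\to\cO_{Y\cap Z}\to0.
\]

Let $Y=Y_1\cup\dots\cup Y_s$ be a longest chain in $X$, numbered from one end to the other. If $Y=X$ we are in case (iii). Otherwise a further component $Z$ meets $Y$ at a point $p$. If $Y_1$, or $Y_s$, were the only component of $Y$ through $p$, then $Y\cup Z$ would be a longer chain. So $s\ge2$, and $p$ lies both on $Y_2\cup\dots\cup Y_s$ and on $Y_1\cup\dots\cup Y_{s-1}$.

Let $\cL$ be a line bundle on $Y$ of degree $1$ on $Y_1$, degree $-1$ on $Y_s$ and degree $0$ on the other components. For $j>0$, a section of $\cL^j$ vanishes on $Y_s$, then successively on $Y_{s-1},\dots,Y_2$, and hence at $p$. By symmetry, sections of $\cL^{-j}$ also vanish at $p$. So Lemma \ref{tail} applies with $\cL_j=\cL^j$.

\subsection{Genus one}

Let $g(X)=1$. If some proper subcurve $Y$ has $g(Y)=1$, we may take $Y$ connected. It meets another component, and Lemma \ref{tail} applies to any five distinct elements of $\Pic^0(Y)$.

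Suppose then that all proper subcurves have genus zero. The dualizing sheaf $\omega_X$ is pure and has a non-zero section. The image of the corresponding map $\cO_X\to\omega_X$ is $\cO_Y$ for some subcurve $Y$. By duality $g(Y)=\dim\Hom_X(\cO_Y,\omega_X)>0$, so $Y=X$. The map is thus injective with cokernel of finite length, and $\chi(\cO_X)=0=\chi(\omega_X)$ forces $\omega_X\simeq\cO_X$. For any point $p$, with ideal sheaf $\cI_p$, duality now gives
\[
\Hom_R(I_p,R)_0\simeq\Hom_X(\cI_p,\omega_X)\simeq\HH^1(\cI_p)^*\simeq\HH^1(\cO_X)^*\simeq\bk.
\]
Hence $\Ext^1_R(R/I_p,R)_0=\Hom_R(I_p,R)_0/R_0=0$, which is \eqref{vanishing}. By Theorem \ref{points}, $X$ is CM-wild unless all its singularities are nodes. (For irreducible $X$, this passage from torsion sheaves to torsion-free ones is an instance of the Fourier-Mukai correspondence of \cite{BK}.)

In the nodal case, let $C$ be the normalization of a component, and let $\nu$ be the number of points of $C$ lying over nodes of $X$. The pull-back of $\omega_X$ to $C$ has degree $2g(C)-2+\nu=0$. So either $X$ is a smooth elliptic curve, or every $C$ is rational with $\nu=2$, and $X$ is a cycle. This is case (iv).

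\subsection{Genus at least two}

As in \cite[\S9]{FPL}, we use line bundles without cohomology. Their existence is well known (compare \cite[Proposition 3.5]{AK}), and we recall the argument. Among the line bundles with $h^0=0$, such as $\cO_X(-1)$, choose $\cL$ with $h^1(\cL)$ minimal. If $h^1(\cL)>0$, there is a morphism $\cL\to\omega_X$ which is non-zero at some smooth point $q$. It does not extend to $\cL(q)$, so $h^1(\cL(q))<h^1(\cL)$. Since $\chi(\cL(q))=\chi(\cL)+1$, we get $h^0(\cL(q))=0$, contrary to the choice of $\cL$. Thus $\cL$ has no cohomology.

By semicontinuity, twisting $\cL$ by six general elements of $\Pic^0(X)$ gives line bundles $\cL_0,\dots,\cL_5$ without cohomology, with $\Hom_X(\cL_j,\cL_i)=0$ for $i\ne j$. For $j\ge1$, Riemann-Roch gives $\dim\Ext^1_X(\cL_j,\cL_0)=g(X)-1>0$. An extension of $\cL_j$ by $\cL_0$ stays exact under $\Gamma_*$, because $\HH^0(\cL_j(t))=0$ for $t\le0$ and $\HH^1(\cL_0(t))=0$ for $t\ge0$. So $A=\Gamma_*(\cL_0)$ and $B_j=\Gamma_*(\cL_j)$ satisfy $w_j\ge1$ for $j=1,\dots,5$, and $X$ is CM-wild by Theorem \ref{ext}. This proves Theorem \ref{thm-curves}. \qed

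\medskip

Theorems \ref{thm-singular}, \ref{thm-minimal}, \ref{thm-higher} and \ref{thm-curves} cover all cases of the theorem stated in the introduction.

\end{document}
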